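\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{A short proof of the Atkin--O'Brien Hecke congruences for partitions modulo powers of 13}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Garvan and Shomanov proved a 1967 conjecture of Atkin and O'Brien on Hecke congruences for the partition function modulo powers of 13. We give a shorter proof, which establishes every $13$-adic estimate that it uses and needs no coefficient of the modular equation of degree 13.

\section{Introduction}

A partition of $n$ is a non-increasing sequence of positive integers with sum $n$, and $p(n)$ is the number of these sequences. Thus $p(3)=3$, the partitions being $3$, $2+1$ and $1+1+1$. Let $\tau$ lie in the upper half-plane $\mathbb H$, and write
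\[
q=e^{2\pi i\tau},\qquad (q;q)_\infty=\prod_{n\ge1}(1-q^n),\qquad \eta(\tau)=q^{1/24}(q;q)_\infty .
\]
Put $P(24n-1)=p(n)$ for integers $n\ge0$, and $P(x)=0$ for all other rational $x$. Euler's generating function then reads
\[
\frac1{\eta(\tau)}=\sum_{N}P(N)\,q^{N/24}.
\]
The paper \cite{AOB} of Atkin and O'Brien contains the following theorem and conjecture.

\begin{theorem}\label{AOBthm}
Given $\alpha\ge1$, one can find an integer $K_\alpha$ prime to $13$ for which
\[
P(13^{\alpha+2}N)\equiv K_\alpha P(13^\alpha N)\pmod{13^\alpha}\qquad(N\in\mathbb Z).
\]
\end{theorem}

\begin{conjecture}\label{AOBconj}
Given $\alpha\ge1$ and a prime $p\ge5$ other than $13$, one can find an integer $k=k(p,\alpha)$ for which
\begin{multline*}
P(p^2\cdot13^\alpha N)-\left\{k-\left(\frac{-3\cdot13^\alpha N}{p}\right)p^{-2}\right\}P(13^\alpha N)\\
+p^{-3}P\left(\frac{13^\alpha N}{p^2}\right)\equiv0\pmod{13^\alpha}\qquad(N\in\mathbb Z).
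\end{multline*}
\end{conjecture}

\noindent Here $\left(\frac{\cdot}{p}\right)$ is the Legendre symbol. The choice $N=pn$ gives

\begin{corollary}
With $\alpha$, $p$ and $k$ as above, every integer $n$ prime to $p$ satisfies
\[
P(13^\alpha p^3n)\equiv k\,P(13^\alpha pn)\pmod{13^\alpha}.
\]
\end{corollary}

The cases $\alpha\le2$ of the conjecture were settled in \cite{AOB}. Folsom, Kent and Ono \cite{FKO} found congruences of both kinds modulo $\ell^\alpha$ for the primes $5\le\ell\le31$, with a higher power $\ell^b$ inside $P$. For $\ell=13$, work of Boylan and Webb \cite{BW} lowers $b$ to $2\alpha-1$.

The full conjecture was first proved by Garvan and Shomanov \cite{GS}. They start from the valuation bounds of \cite{AOB}, which come from the explicit modular equation of degree 13. They then apply a theorem of Newman \cite{Newman62} to seven eta quotients, and finish with two inductions, one on coefficients and one on $2\times2$ determinants. More recently, Wang \cite{Wang} obtained Theorem~\ref{AOBthm} from a general theory of lattices of overconvergent forms, built on Katz expansions and the canonical subgroup.

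Our proof of Conjecture~\ref{AOBconj} uses one group $\Lambda$ of $q$-series, with the property that
\[
f\in\Lambda,\quad f\equiv0\pmod{13}\quad\Longrightarrow\quad f|U_{13}\in13\Lambda .
\]
Each application of $U_{13}$ therefore improves a congruence by a factor of 13, and no determinants are needed. We apply the Hecke operator only to $1/\eta$, on the full modular group, so Newman's theorem is not needed either. The displayed property follows from a single valuation bound, which we deduce from $j(13\tau)\equiv j(\tau)^{13}\pmod{13}$. The only coefficients that we compute are $11$, $1165$ and $108$. Theorem~\ref{AOBthm} comes out of the same argument.

Several of the underlying ideas are older. For positive indices, the bound in Lemma~\ref{lem:U} is equivalent to the two bounds of Atkin and O'Brien for the matrices of $U_{13}$; we prove it afresh. Deriving a modular equation from two expressions for $j$ is classical (see Lehner \cite{Lehner} and Smithline \cite{Smithline}), and our rescaling of it is an elementary form of the canonical subgroup estimate in Katz \cite{Katz}. The principle that $U_{13}$ contracts everything transverse to one line was used for the coefficients of $j$ in \cite[\S3.13]{Katz}. For partitions, the same point of view appears in Calegari's argument in the appendix to \cite{FKO}, and in \cite{Wang}.

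\section{Preliminaries}

By a \emph{modular function} on $\Gamma_0(M)$ we mean a $\Gamma_0(M)$-invariant function that is holomorphic on $\mathbb H$ and meromorphic at the cusps. Congruences between $q$-series are meant coefficientwise. We write $\pi(a)$ for the exponent of 13 in the integer $a$, with $\pi(0)=\infty$.

The operator $U=U_{13}$ acts on $f=\sum a(N)q^{N/24}$ by
\[
f|U=\frac1{13}\sum_{\nu=0}^{12}f\left(\frac{\tau+24\nu}{13}\right)=\sum_N a(13N)q^{N/24}.
\]
For two such series,
\begin{equation}\label{eq:pull}
\bigl(f_1(13\tau)f_2(\tau)\bigr)|U=f_1\cdot(f_2|U).
\end{equation}
Set
\[
h=\frac{\eta(13\tau)}{\eta(\tau)},\qquad g=h^2=q+\cdots,\qquad \varphi=h(13\tau)h(\tau)=\frac{\eta(169\tau)}{\eta(\tau)},
\]
and, for every $r\in\mathbb Z$,
\begin{equation}\label{eq:omega}
\omega_r=\frac{h^r}{\eta(13\tau)}=q^{(12r-13)/24}\,\frac{(q^{13};q^{13})_\infty^{\,r-1}}{(q;q)_\infty^{\,r}}.
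\end{equation}
In particular $\omega_1=1/\eta$. The $\omega_r$ have integer coefficients, leading coefficient 1, and distinct leading exponents. Hence a finite sum $\sum a_r\omega_r$ has integer coefficients exactly when all the $a_r$ are integers, and it vanishes modulo 13 exactly when all the $a_r$ do. The same holds for the powers of $g$, and for the powers of the modular invariant $j=q^{-1}+744+\cdots$.

We use three standard facts.
\begin{enumerate}
\item[(A)] The functions $g$ and $\varphi$ are modular on $\Gamma_0(13)$ and $\Gamma_0(169)$ respectively \cite{Newman59}. The operator $U$ takes modular functions on $\Gamma_0(169)$ to modular functions on $\Gamma_0(13)$ \cite{AL}.

\item[(B)] Modular functions on $\mathrm{SL}_2(\mathbb Z)$ are polynomials in $j$. Modular functions on $\Gamma_0(13)$ are Laurent polynomials in $g$, since $g$ has a simple zero at $i\infty$, a simple pole at $0$, and no other zero or pole. The involution $\tau\mapsto-1/(13\tau)$ interchanges these two cusps and sends $g$ to $1/(13g)$.

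\item[(C)] For a prime $p\ge5$, let
\[
Z_p=\sum_N\left(p^3P(p^2N)+p\left(\frac{-3N}{p}\right)P(N)+P\left(\frac N{p^2}\right)\right)q^{N/24}.
\]
Then $\eta Z_p$ is a modular function on $\mathrm{SL}_2(\mathbb Z)$ (Atkin \cite{Atkin}; see also \cite[Proposition 2.1]{Garvan}).
\end{enumerate}
Up to the factor $p^3$, the series $Z_p$ is the image of $1/\eta$ under the Hecke operator $T_{p^2}$. So (C) says only that this operator preserves the transformation law of $1/\eta$.

\section{Results on the Operator \texorpdfstring{$U_{13}$}{U13}}

This section bounds the matrix of $U$ with respect to the $\omega_r$. We first express $j$ in terms of $g$.

\begin{lemma}\label{lem:j}
There are an integer $c$ and a monic polynomial $Q\in\mathbb Z[x]$ of degree $13$, with $Q(x)\equiv x^{13}\pmod{13}$, such that
\begin{align}
j(13\tau)&=Q(1/g)+c+13g,\label{eq:j13}\\
j(\tau)&=Q(13g)+c+1/g.\label{eq:j}
\end{align}
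\end{lemma}

\begin{proof}
The function $j(13\tau)=q^{-13}+\cdots$ is modular on $\Gamma_0(13)$. The involution in (B) sends it to $j(\tau)$, so its pole at $0$ is simple. Hence
\[
j(13\tau)=Q(1/g)+c+bg,
\]
where $b,c\in\mathbb Z$ and $Q\in\mathbb Z[x]$ is monic of degree 13 with $Q(0)=0$. The involution turns this into $j(\tau)=Q(13g)+c+b/(13g)$, and the coefficient of $q^{-1}$ shows that $b=13$. Finally, \eqref{eq:j13} and \eqref{eq:j} give
\[
Q(1/g)+c\equiv j(13\tau)\equiv j(\tau)^{13}\equiv(1/g+c)^{13}\equiv g^{-13}+c\pmod{13},
\]
so $Q(x)\equiv x^{13}\pmod{13}$.
\end{proof}

\begin{lemma}\label{lem:U}
For each $r\in\mathbb Z$ there is a finite expansion $\omega_r|U=\sum_s m_{r,s}\,\omega_s$ with integers $m_{r,s}$, and
\[
\pi(m_{r,s})\ge\frac{13s-r-41}{28}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pull},
\[
\eta(13\tau)\,(\omega_r|U)=h\cdot(h^r|U)=
\begin{cases}
h\cdot(g^n|U)&\text{if } r=2n,\\
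(\varphi g^n)|U&\text{if } r=2n+1.
\end{cases}
\]
By (A) and (B), this is a Laurent polynomial $\sum_s m_{r,s}h^s$ with integer coefficients. This gives the expansion, and also
\begin{equation}\label{eq:hU}
h^r|U=\sum_s m_{r,s}h^{s-1}.
\end{equation}

For the bound, put $\rho=13^{1/28}$ and $\tau_\nu=(\tau+24\nu)/13$, and let
\[
X_\nu=\rho\,h(\tau_\nu),\qquad Y=\rho^{13}h(\tau),\qquad S(x)=\rho^{-26}Q(\rho^2x^2).
\]
Let $\mathcal O$ be the ring of integers of $\mathbb Q(\rho)$. The polynomial $S$ is monic of degree 26. It lies in $\mathcal O[x]$, because the non-leading coefficients of $Q$ are divisible by $13=\rho^{28}$. Since $j(13\tau_\nu)=j(\tau)$, we may equate \eqref{eq:j13} at $\tau_\nu$ with \eqref{eq:j} at $\tau$. After cancelling $c$ and dividing by $\rho^{26}$, we obtain
\[
S(X_\nu^{-1})+X_\nu^2=S(Y)+Y^{-2}.
\]
Multiplied by $X_\nu^{26}$, this is a monic equation for $X_\nu$ over the ring $R=\mathcal O[Y,Y^{-1}]$. Multiplied by $X_\nu^{-2}$, it is a monic equation for $X_\nu^{-1}$ over $R$. So $X_\nu^r$ is integral over $R$, whatever the sign of $r$. The same is then true of
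\[
\sum_{\nu=0}^{12}X_\nu^r=13\rho^r\,(h^r|U)=\sum_s\rho^{41+r-13s}\,m_{r,s}\,Y^{s-1},
\]
where we used \eqref{eq:hU}.

The nonconstant function $Y$ is transcendental over $\mathbb Q(\rho)$. Thus $R$ is a Laurent polynomial ring over an integrally closed domain, and is itself integrally closed. The last sum lies in the fraction field of $R$, so it lies in $R$. Hence each $\rho^{41+r-13s}m_{r,s}$ is an algebraic integer. Its 28th power $13^{41+r-13s}m_{r,s}^{28}$ is therefore in $\mathbb Z$, which is the stated bound.
\end{proof}

\section{Proof of the Conjecture}

Let $\Lambda$ be the additive group of finite sums
\[
\sum_{r\in\mathbb Z}a_r\omega_r\qquad\text{with}\quad a_r\in\mathbb Z,\quad \pi(a_r)\ge\lfloor r/4\rfloor .
\]
The last condition can also be written $r\le4\pi(a_r)+3$. It is automatic for $r\le3$.

\begin{lemma}\label{lem:contract}
If $f\in\Lambda$ and $f\equiv0\pmod{13}$, then $f|U\in13\Lambda$. Consequently $U$ maps $\Lambda$ into itself.
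\end{lemma}

\begin{proof}
Let $a_r\omega_r$ be a nonzero term of $f$ and put $e=\pi(a_r)$, so that $e\ge1$ and $r\le4e+3$. It suffices to show that $\pi(a_rm_{r,s})\ge1+\max(0,\lfloor s/4\rfloor)$ for every $s$. For $s\le3$ this holds because $e\ge1$. For $s\ge4$ it holds because, by Lemma~\ref{lem:U},
\[
\pi(a_rm_{r,s})\ge e+\frac{13s-4e-44}{28}\ge\frac{13s-20}{28}>\frac s4 .
\]
For the second assertion, take any $f\in\Lambda$ and apply the first to $13f$.
\end{proof}

For $\alpha\ge1$, let $\Lambda_\alpha$ consist of the members of $\Lambda$ in which $q^{N/24}$ occurs only when $N>0$ and $13^\alpha N\equiv-1\pmod{24}$. The congruence means $N\equiv11$ for odd $\alpha$, and $N\equiv23$ for even $\alpha$. By Lemma~\ref{lem:contract}, $U$ maps $\Lambda_\alpha$ into $\Lambda_{\alpha+1}$. Since $1/\eta=\omega_1\in\Lambda$, the same lemma gives
\[
F_\alpha:=\frac1\eta\Bigr|U^\alpha=\sum_N P(13^\alpha N)q^{N/24}\in\Lambda_\alpha .
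\]

\begin{lemma}\label{lem:line}
For $\alpha\ge1$ we have $F_\alpha\not\equiv0\pmod{13}$, and every member of $\Lambda_\alpha$ is congruent modulo $13$ to an integer multiple of $F_\alpha$.
\end{lemma}

\begin{proof}
Let $t=2$ if $\alpha$ is odd and $t=3$ if $\alpha$ is even. The exponents in \eqref{eq:omega} show that any $f\in\Lambda_\alpha$ involves only $\omega_t,\omega_{t+2},\omega_{t+4},\dots$. As $t+2\ge4$, we get $f\equiv a\,\omega_t\pmod{13}$, where $a$ is the coefficient of $q^{(12t-13)/24}$ in $f$. It remains to check that $13\nmid a$ when $f=F_\alpha$.

Apply this observation to $\omega_r|U\in\Lambda_r$ for $r=1,2,3$. Then $a$ is the coefficient of $q^{13(12t-13)/24}$ in $\omega_r$. By \eqref{eq:omega}, it equals the coefficient of $q^n$ in $(q;q)_\infty^{-r}$, with $n<13$ as in the table.
\[
\begin{tabular}{cccc}
\toprule
$r$ & $t$ & $n$ & $a$\\ \midrule
1 & 2 & 6 & 11\\
2 & 3 & 12 & 1165\\
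3 & 2 & 5 & 108\\
\bottomrule
\end{tabular}
\]
Thus $F_1\equiv11\omega_2$, $\omega_2|U\equiv8\omega_3$ and $\omega_3|U\equiv4\omega_2\pmod{13}$. Hence no $F_\alpha$ vanishes modulo 13.
\end{proof}

We turn to Conjecture~\ref{AOBconj}. Multiplying it by $p^3$ and writing $\kappa=p^3k$, we see that it asks for an integer $\kappa$ such that
\begin{equation}\label{eq:goal}
Z_p|U^\alpha\equiv\kappa F_\alpha\pmod{13^\alpha}.
\end{equation}
By (B), (C) and \eqref{eq:j}, we have $\eta Z_p\in\mathbb Z[j]\subset\mathbb Z[13g,1/g]$. For $u,v\ge0$,
\[
(13g)^ug^{-v}/\eta=13^u\omega_{2u-2v+1}\in\Lambda,
\]
so $Z_p\in\Lambda$. Every power $q^{N/24}$ in $Z_p$ has $N\equiv-1\pmod{24}$. The only negative $N$ that occur are $-1$ and $-p^2$, and neither is divisible by 13. Therefore $Z_p|U\in\Lambda_1$.

It follows that \eqref{eq:goal}, and with it Conjecture~\ref{AOBconj}, is the case $f=Z_p|U$ of the next theorem. The case $f=F_3$ is Theorem~\ref{AOBthm}, where the constant is prime to 13 because $F_{\alpha+2}\not\equiv0\pmod{13}$.

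\begin{theorem}
Let $f\in\Lambda_1$. For every $\alpha\ge1$ there is an integer $\kappa$ such that
\[
f|U^{\alpha-1}\equiv\kappa F_\alpha\pmod{13^\alpha}.
\]
\end{theorem}

\begin{proof}
We show by induction on $\alpha$ that
\begin{equation}\label{eq:ind}
f|U^{\alpha-1}=\kappa F_\alpha+13^{\alpha-1}D\qquad\text{for some }\kappa\in\mathbb Z,\ D\in\Lambda_\alpha,
\end{equation}
and obtain the congruence along the way. For $\alpha=1$, take $\kappa=0$ and $D=f$.

Suppose that \eqref{eq:ind} holds for $\alpha$. By Lemma~\ref{lem:line}, $D\equiv bF_\alpha\pmod{13}$ for some integer $b$. Replacing $D$ by $D-bF_\alpha$ and $\kappa$ by $\kappa+13^{\alpha-1}b$, we may assume that $D\equiv0\pmod{13}$. Then \eqref{eq:ind} gives the required congruence modulo $13^\alpha$. Moreover $D|U\in13\Lambda_{\alpha+1}$ by Lemma~\ref{lem:contract}, so applying $U$ to \eqref{eq:ind} gives \eqref{eq:ind} for $\alpha+1$.
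\end{proof}

\begin{thebibliography}{99}

\bibitem{Atkin} A. O. L. Atkin, \emph{Multiplicative congruence properties and density problems for $p(n)$}, Proc. London Math. Soc. (3) \textbf{18} (1968), 563--576.

\bibitem{AL} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem{AOB} A. O. L. Atkin and J. N. O'Brien, \emph{Some properties of $p(n)$ and $c(n)$ modulo powers of $13$}, Trans. Amer. Math. Soc. \textbf{126} (1967), 442--459.

\bibitem{BW} M. Boylan and J. J. Webb, \emph{The partition function modulo prime powers}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2169--2206.

\bibitem{FKO} A. Folsom, Z. A. Kent and K. Ono, \emph{$\ell$-adic properties of the partition function}, with an appendix by N. Ramsey, Adv. Math. \textbf{229} (2012), 1586--1609.

\bibitem{Garvan} F. G. Garvan, \emph{Congruences for Andrews' spt-function modulo $32760$ and extension of Atkin's Hecke-type partition congruences}, arXiv:1011.1957.

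\bibitem{GS} F. Garvan and Z. Shomanov, \emph{A simple proof of the Atkin--O'Brien partition congruence conjecture for powers of $13$}, arXiv:2504.10824.

\bibitem{Katz} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Modular Functions of One Variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem{Lehner} J. Lehner, \emph{Further congruence properties of the Fourier coefficients of the modular invariant $j(\tau)$}, Amer. J. Math. \textbf{71} (1949), 373--386.

\bibitem{Newman59} M. Newman, \emph{Construction and application of a class of modular functions II}, Proc. London Math. Soc. (3) \textbf{9} (1959), 373--387.

\bibitem{Newman62} M. Newman, \emph{Modular forms whose coefficients possess multiplicative properties II}, Ann. of Math. (2) \textbf{75} (1962), 242--250.

\bibitem{Smithline} L. Smithline, \emph{Bounding slopes of $p$-adic modular forms}, arXiv:0705.3614.

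\bibitem{Wang} W. Wang, \emph{Divisibility of Fourier coefficients and the $U_p$-operator on weakly holomorphic modular forms}, arXiv:2612.46162.

\end{thebibliography}

\end{document}
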